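\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{A lower bound for the root multiplicities of $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Laplace equation of a Borcherds product of singular weight to prove that every root of $E_{10}$ of norm $-2n$ has multiplicity at least the coefficient of $q^n$ in $\eta(4\tau)^4\eta(\tau)^{-8}\eta(8\tau)^{-4}$.
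\end{abstract}

\maketitle

\section{Introduction}

In \cite{KMW}, Kac, Moody and Wakimoto computed the root multiplicities of the hyperbolic Kac--Moody algebra $E_{10}$ up to level two. Write $p_k(n)$ for the number of partitions of $n$ into parts of $k$ colors. A root $\beta$ of level one and norm $\latt{\beta,\beta}=-2n$ has multiplicity $p_8(n+1)$, but at level two the multiplicity can be larger, contrary to a conjecture of Frenkel \cite{F}. Later computations \cite{BGN,NF,Kl} found that
\begin{equation}\label{eq:observed}
\mult(\beta)\ge p_8(n+1)
\end{equation}
for all roots within their range.

Formulas for the multiplicities are known up to level three \cite{BB}, and it is an old problem to find effective upper and lower bounds that hold for all roots; see the survey \cite{CFL}. Upper bounds can be obtained from an embedding in a larger Lie algebra. Borcherds \cite{Bor86} proved in this way that $\mult(\beta)\le p_9(n+1)-p_9(n)$, and Niemann \cite{Ni} obtained bounds for many other hyperbolic algebras from twists of the fake monster algebra. Frenkel's upper bound for $A_1^{++}$ was recently proved by Legros \cite{L} with the help of a computer. These methods do not give lower bounds, and we know of no earlier lower bound of comparable size that applies to all roots of $E_{10}$.

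In this note we give such a bound. Define
\begin{equation}\label{eq:f}
\sum_{n\ge-1}f(n)q^n=\frac{\eta(4\tau)^4}{\eta(\tau)^8\eta(8\tau)^4}
=q^{-1}+8+44q+192q^2+722q^3+2432q^4+\cdots.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that \emph{every} root $\beta$ of $E_{10}$ of norm $-2n$ satisfies
\begin{equation}\label{eq:main}
\mult(\beta)\ge f(n).
\end{equation}
The number $f(n)$ counts the partitions of $n+1$ into parts of eight colors in which parts congruent to $4$ modulo $8$ may use only four of the colors. Thus \eqref{eq:main} is weaker than \eqref{eq:observed}, which we do not prove and which remains open. It is, however, not far from optimal. We have $\log f(n)\sim\pi\sqrt{5n}$, and the roots of level one show that no lower bound depending only on the norm can have a constant larger than $16/3$ in place of $5$.

The proof rests on the fact that Peterson's recursion has nonnegative coefficients in the Weyl chamber, so that the multiplicities can be compared with approximate solutions of the recursion. We construct one from the denominator function of the fake baby monster algebra \cite{Bor92}, a reflective Borcherds product of singular weight whose root lattice is the sum of $E_8(2)$ and the root lattice of $E_{10}$. We apply the Laplace operator to this product and divide by the product, a technique that Wang and Williams \cite{WW} use to prove congruences for reflective forms. We then evaluate the $E_8$ variables at a point of order four where every Weyl invariant function is critical. What remains is Peterson's recursion with an explicit positive error term. No computer calculations are needed.

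In \S\ref{sec:background} we recall Peterson's recursion and collect some inequalities for $f$. In \S\ref{sec:construction} we construct the approximate solution, and in \S\ref{sec:proof} we compare it with the multiplicities. The last section works out the first few roots.

\section{Root multiplicities and restricted partitions}\label{sec:background}

The root lattice of $E_{10}$ is $L=U\oplus E_8$, where $U$ is the hyperbolic plane. It is convenient to reverse the sign of the bilinear form and write
$$
\beta\cdot\gamma=-\latt{\beta,\gamma},\qquad N(\beta)=\tfrac12\,\beta\cdot\beta .
$$
We use coordinates $\beta=(\ell,d,r)$ with $r\in E_8$ and $N(\beta)=\ell d-r^2/2$, where $r^2=\latt{r,r}$. The integer $\ell$ is the level. Let $\nu_1,\dots,\nu_8$, $\theta$ and $\rho_0$ be the simple roots, the highest root and the Weyl vector of $E_8$. The simple roots $\alpha_i$ of $E_{10}$ are $(1,-1,0)$, $(0,1,\theta)$ and the $(0,0,-\nu_i)$. The height of $\beta$ is $\hgt(\beta)=\rho\cdot\beta$, where $\rho=(30,31,\rho_0)$. Note that $N(\rho)=\rho_0^2=620$.

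We use the following facts from \cite[Chapters 5 and 7]{Kac}. The roots are the nonzero $\beta\in L$ with $N(\beta)\ge-1$. Those with $N(\beta)=-1$ are real and have multiplicity $1$, and the isotropic ones have multiplicity $8$. The positive imaginary roots are the nonzero lattice vectors in the closed half of the light cone that contains $\rho$. We call $\beta$ \emph{timelike} if $N(\beta)\ge1$. The letter $\delta$ always denotes a primitive isotropic positive root.

Let $\cS$ be the set of positive integral multiples of positive roots. For $\beta\in\cS$ put
$$
c(\beta)=\sum_{j\mid\beta}\frac1j\mult(\beta/j),\qquad \lambda(\beta)=2N(\beta)+2\hgt(\beta),
$$
where $j\mid\beta$ means that $j\ge1$ and $\beta\in jL$. Peterson's recursion \cite[Chapter 11, Exercises]{Kac} is the identity
\begin{equation}\label{eq:peterson}
\lambda(\beta)c(\beta)=\sum_{\gamma+\gamma'=\beta}(\gamma\cdot\gamma')\,c(\gamma)c(\gamma').
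\end{equation}
All sums of this kind run over ordered pairs of elements of $\cS$.

\begin{definition}
A positive timelike root $\beta$ is \emph{reduced} if $\beta\cdot\alpha_i\ge0$ for every $i$.
\end{definition}

A positive timelike root that is not reduced is conjugate under the Weyl group to one of smaller height.

\begin{lemma}\label{lem:reduced}
Let $\beta$ be reduced and put $N=N(\beta)$.
\begin{enumerate}
\item If $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in\cS$, then $\gamma\cdot\gamma'\ge0$.
\item If $N\ge3$, then $\lambda(\beta)\le62(N+1)$.
\item At most one $\delta$ satisfies $\beta\cdot\delta<\sqrt N$. For $R>0$, at most $(1+R/\sqrt N)^9$ satisfy $\beta\cdot\delta\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if both vectors lie in the light cone. If $\gamma=j\alpha$ with $\alpha$ real, then $\gamma\cdot\gamma'=j\,\alpha\cdot\beta+2j^2>0$.

(2) Write $\beta=(\ell,d,r)$. Then $d\ge\ell\ge1$, and $r/\ell$ lies in the fundamental alcove of $E_8$, which is contained in the unit ball. Hence $N\ge\ell^2/2$. Summing over the positive roots $\nu$ of $E_8$ gives
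$$
30r^2=\sum_{\nu>0}\latt{\nu,r}^2\le2\ell\latt{\rho_0,r},
$$
and so $\hgt(\beta)=31\ell+30d-\latt{\rho_0,r}\le31\ell+30N/\ell$. This is at most $30N+31$, because $1\le\ell\le\sqrt{2N}\le30N/31$.

(3) Write $\delta=\frac{\beta\cdot\delta}{2N}(\beta+\sqrt{2N}\,u)$ with $u$ a unit vector in the Euclidean space $\beta^\perp\cong\RR^9$. For $\delta\ne\delta'$ we have
$$
1\le\delta\cdot\delta'=\frac{(\beta\cdot\delta)(\beta\cdot\delta')}{4N}\,|u-u'|^2 .
$$
The first claim follows from $|u-u'|\le2$. For the second, the open balls of radius $\sqrt N/R$ about the vectors $u$ in question are disjoint and lie in a ball of radius $1+\sqrt N/R$.
\end{proof}

Let $\sigma$ be the divisor sum, extended by zero to non-integers. Put $\sigma^*(k)=\sigma(k)-\sigma(k/2)$, which is the sum of the divisors $d$ of $k$ with $k/d$ odd. Then
$$
\sigma^*(k)\ge k,\qquad \sigma^*(2k)=2\sigma^*(k)\ge\sigma(k),\qquad \sum_{k\le J}\sigma(k)=\sum_{d\le J}d\lfloor J/d\rfloor\le J^2 .
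$$
We set $f(n)=0$ for $n<-1$. The error term in our approximate solution will be
\begin{equation}\label{eq:s}
s(n)=960\sum_{k\ge1}\sigma^*(k)f(n-4k).
\end{equation}

\begin{lemma}\label{lem:f}
The function $f$ has the following properties.
\begin{enumerate}
\item $f(n)/(n+5)^7$ is nondecreasing for $n\ge-1$.
\item $(n+1)f(n)\ge4J^2f(n-J)$ for all integers $J\ge1$.
\item If $u_k\ge0$ and $\sum_{k\le J}u_k\le\kappa J^2$ for all $J$, then $\sum_{k\ge1}u_kf(n-4k)\le\frac{\kappa}{480}s(n)$.
\item $s(n)\ge\frac{15}4(n-2)f(n-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum f(n)q^{n+1}=\prod_{d\ge1}(1-q^d)^{-\varepsilon_d}$, where $\varepsilon_d=4$ if $d\equiv4\pmod 8$ and $\varepsilon_d=8$ otherwise. Splitting off $(1-q)^{-8}$ expresses $f(n)$ as a nonnegative combination of the functions $\binom{n-i+8}{7}$ with $i\ge0$, taken to be zero for $n-i<-1$. With $y=n-i+5$ we have $7!\binom{n-i+8}7=y^7\prod_{k=1}^3(1-k^2/y^2)$, and (1) follows.

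Taking the logarithmic derivative of the product gives
\begin{equation}\label{eq:rec}
(n+1)f(n)=\sum_{i\ge1}b(i)f(n-i),\qquad 8i\le b(i):=\sum_{d\mid i}d\varepsilon_d\le8\sigma(i).
\end{equation}
Since $f$ is nondecreasing, the terms with $i\le J$ give (2). Part (3) follows by partial summation from $\sum_{k\le J}\sigma^*(k)\ge J^2/2$. For (4), apply \eqref{eq:rec} at $n-3$ and use (3) with $u_k=b(4k-3)+\dots+b(4k)$ and $\kappa=128$.
\end{proof}

\section{The construction of an approximate solution}\label{sec:construction}

Let $\widehat L=L\oplus E_8(2)$. We write its vectors as $(\beta,\nu)$ with $\nu\in E_8$, so that $N(\beta,\nu)=N(\beta)-\nu^2$. The lattice $\widehat L$ is even, $2$-elementary and of signature $(17,1)$. Its discriminant group has order $2^8$, and all norms in its dual $\widehat L'$ are integers. By \cite{Nik} it is therefore isometric to the sum of $U$ and the Barnes--Wall lattice. We have $2\widehat L'=2L\oplus E_8(2)$. Put
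$$
\mathbf a(q)=\sum_n a(n)q^n=\eta(\tau)^{-8}\eta(2\tau)^{-8}=q^{-1}+8+52q+\cdots,
$$
and for nonzero $v\in\widehat L$ let
$$
m(v)=\begin{cases}a(N(v))+a(N(v)/2)&\text{if } v\in2\widehat L',\\ a(N(v))&\text{otherwise.}\end{cases}
$$
These are the root multiplicities of the fake baby monster algebra. Its denominator identity (\cite[\S14]{Bor92}, see also \cite{Ni,S}) states that, for any choice of Weyl chamber,
\begin{equation}\label{eq:denominator}
\Psi:=e^{\hat\rho}\prod_{v>0}(1-e^v)^{m(v)}=\sum_{w}\det(w)\,w\Big(e^{\hat\rho}\prod_{k\ge1}(1-e^{k\hat\rho})^8(1-e^{2k\hat\rho})^8\Big).
\end{equation}
Here $w$ runs over the group generated by the reflections in the real roots, and $\hat\rho$ is an isotropic vector with $\latt{\hat\rho,v}=-\latt{v,v}/2$ for all real simple roots $v$. In particular, $\Psi$ is supported on isotropic vectors.

If $m(\beta,\nu)\ne0$, then either $\beta$ is a root of $E_{10}$, or $\beta=0$ and $\nu$ is a root of $E_8$. In the latter case $m(0,\nu)=1$. We choose a chamber adjacent to $(\rho,0)$, such that the positive roots are those with $\beta>0$ and those with $\beta=0$ and $\nu>0$. If $\beta$ is real then $\nu=0$. Hence the reflection in $(\alpha_i,0)$ or in $(0,\nu_i)$ permutes the other positive roots. These eighteen roots are therefore simple, and $\hat\rho=(\rho,-\rho_0)$.

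We keep $e^\beta$ formal and replace $e^\nu$ by $e^{\latt{\nu,z}}$ with $z\in E_8\otimes\CC=\CC^8$. Then
$$
\Psi=e^\rho A(z)\exp\Big(-\sum_{\beta\in\cS}C_\beta(z)e^\beta\Big),
$$
where $A$ is the Weyl denominator of $E_8$ and
\begin{equation}\label{eq:C}
C_\beta(z)=\sum_{j\mid\beta}\frac1j\chi_{\beta/j}(jz),\qquad \chi_\gamma(z)=\sum_{\nu\in E_8}m(\gamma,\nu)e^{\latt{\nu,z}} .
\end{equation}
The sums in \eqref{eq:C} are finite. They are invariant under $W(E_8)$ and under translation by $2\pi iE_8$.

Let $\Delta=\partial_1^2+\dots+\partial_8^2$ be the Laplace operator in $z$, and let $\mathbf N e^\beta=N(\beta)e^\beta$. By \eqref{eq:denominator} we have $(\mathbf N-\Delta)\Psi=0$. We divide this equation by $\Psi$ and use $\Delta A=\rho_0^2A=N(\rho)A$. The coefficient of $e^\beta$ gives
\begin{equation}\label{eq:laplace}
\sum_{\gamma+\gamma'=\beta}(\gamma\cdot\gamma')C_\gamma C_{\gamma'}
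=\lambda(\beta)C_\beta-2\Omega C_\beta+2\sum_{\gamma+\gamma'=\beta}\latt{\nabla C_\gamma,\nabla C_{\gamma'}},
\end{equation}
where $\Omega=\Delta+\sum_{\nu>0}\coth(\latt{\nu,z}/2)\,\partial_\nu$, the sum running over the positive roots of $E_8$.

Now use the model $E_8=D_8\cup(D_8+(\frac12,\dots,\frac12))$ and consider the point
$$
z_0=\pi i\,(1,1,1,0,0,0,0,0),
$$
which has order four modulo $2\pi iE_8$. The roots $\nu$ with $\latt{\nu,z_0}\in2\pi i\ZZ$ form the root system $D_3\oplus D_5$. If $\phi$ is one of the functions $C_\gamma$, then $\phi(z_0+w)$ is invariant under $W(D_3)\times W(D_5)$. So the gradient of $\phi$ vanishes at $z_0$, and its Hessian is a scalar on each of $\CC^3$ and $\CC^5$. Let $z$ tend to $z_0$ along a generic line. Each of the $6$ positive roots of $D_3$ contributes $2\partial_1^2\phi(z_0)$ to $\Omega\phi$, each of the $20$ positive roots of $D_5$ contributes $2\partial_8^2\phi(z_0)$, and the other roots contribute nothing. Therefore $\Omega\phi$ tends to $\cD\phi(z_0)$, where
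$$
\cD=15\,\partial_1^2+45\,\partial_8^2 .
$$
The last sum in \eqref{eq:laplace} vanishes at $z_0$, and we have proved the following.

\begin{proposition}\label{prop:identity}
The numbers $C(\beta)=C_\beta(z_0)$ and $t(\beta)=-2\,\cD C_\beta(z_0)$ satisfy
$$
\sum_{\gamma+\gamma'=\beta}(\gamma\cdot\gamma')\,C(\gamma)C(\gamma')=\lambda(\beta)C(\beta)+t(\beta),\qquad\beta\in\cS.
$$
\end{proposition}

To compute $C$ and $t$ we need the values of $\chi_\gamma$ and $\cD\chi_\gamma$ at the multiples of $z_0$.

\begin{lemma}\label{lem:values}
Let $\gamma$ be a timelike root and put $n=N(\gamma)$. At the point $jz_0$ we have:
\begin{enumerate}
\item $\chi_\gamma=f(n)$ and $-2\cD\chi_\gamma=s(n)$ if $j$ is odd;
\item $0\le\chi_\gamma\le f(n)$ and $\cD\chi_\gamma\le0$ if $j\equiv2\pmod4$;
\item $0\le\chi_\gamma\le15f(2n+1)$ and $2\cD\chi_\gamma\le15(n+2)\chi_\gamma$ if $4\mid j$.
\end{enumerate}
\end{lemma}

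\begin{proof}
Write $\varphi_k=\prod_{i\ge1}(1-q^{ki})$, $\Sigma(q)=\sum_k\sigma^*(k)q^k$ and $\Theta(q,z)=\sum_{\nu\in E_8}q^{\nu^2/2}e^{\latt{\nu,z}}$. Then
\begin{equation}\label{eq:chi}
\chi_\gamma(z)=[q^n]\,\mathbf a(q)\Theta(q^2,z)+[q^{n/2}]\,\mathbf a(q)\Theta(q,z),
\end{equation}
where the second term is present only if $\gamma\in2L$. In that case $n/2$ is even. We normalize the Jacobi theta constants by $\vartheta_3=\sum_{k\in\ZZ}q^{k^2/2}$, put $l_i=q\frac{d}{dq}\log\vartheta_i$, and use the classical identities
\begin{gather*}
\vartheta_3\vartheta_4=\varphi_1^4\varphi_2^{-2},\qquad
\vartheta_3^2+\vartheta_4^2=2\varphi_2^{10}\varphi_1^{-4}\varphi_4^{-4},\qquad l_3+l_4=-4\Sigma(q),\\
8(l_3-l_4)=\vartheta_2^4=\vartheta_3^4-\vartheta_4^4,\qquad
(\vartheta_3^2-\vartheta_4^2)^2=64\sum_{k\text{ odd}}\sigma(k)q^k .
\end{gather*}

(1) Since $\chi_\gamma$ is even, we may take $j=1$. The function $2\Theta$ is a sum of four products of eight Jacobi theta functions. Two of these products vanish to order at least three at $z_0$, and the other two give
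$$
\Theta(q,z_0)=\tfrac12(\vartheta_4^3\vartheta_3^5+\vartheta_3^3\vartheta_4^5)=\varphi_1^8\varphi_2^4\varphi_4^{-4}.
$$
By the heat equation, $\cD\Theta(q,z_0)=\vartheta_4^3\vartheta_3^5(15l_4+45l_3)+\vartheta_3^3\vartheta_4^5(15l_3+45l_4)$. Hence
\begin{align*}
\frac{\cD\Theta(q,z_0)}{\Theta(q,z_0)}&=60(l_3+l_4)+30(l_3-l_4)\frac{\vartheta_3^2-\vartheta_4^2}{\vartheta_3^2+\vartheta_4^2}\\
&=-240\,\Sigma(q)+240\sum_{k\text{ odd}}\sigma(k)q^k=-480\,\Sigma(q^2).
\end{align*}
The first term of \eqref{eq:chi} now gives the stated values. The second contributes nothing, because $\mathbf a(q)\Theta(q,z_0)=q^{-1}\varphi_2^{-4}\varphi_4^{-4}$ contains only odd powers of $q$.

(2) We have $\Theta(q,2z_0)=\frac12(\vartheta_3^8+\vartheta_4^8-\vartheta_2^8)=\vartheta_3^4\vartheta_4^4$. By symmetry in the eight coordinates, $\cD\Theta=15q\frac{d}{dq}\Theta=-240\,\Sigma(q)\Theta$ at this point. Put
$$
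\mathbf g(q)=\sum_kg(k)q^k=\mathbf a(q)\Theta(q^2,2z_0)=q^{-1}\prod_{d\not\equiv2\,(4)}(1-q^d)^{-8}.
$$
The $g(k)$ are nondecreasing. Also $g(k)\le f(k)$, since the quotient of \eqref{eq:f} by $\mathbf g$ is the series $\prod_i(1+q^{2i})^8(1+q^{4i})^{-4}$, which has nonnegative coefficients. This proves the claim for $\gamma\notin2L$. For $\gamma\in2L$ we use $\mathbf a(q)\Theta(q,2z_0)=-\mathbf g(-q)$ to find
$$
\chi_\gamma=g(n)-g(n/2),\qquad
\cD\chi_\gamma=-240\sum_{k\ge1}\sigma^*(k)\Big(g(n-2k)-(-1)^kg(n/2-k)\Big).
$$
The terms of the sum with $k\le n/2$ are nonnegative by monotonicity. So is the last term, because $k=n/2+1$ is odd.

(3) Here we may take $z=0$. By symmetry $\cD\chi_\gamma=\frac{60}8\sum_\nu m(\gamma,\nu)\nu^2$, and $m(\gamma,\nu)\ne0$ implies $\nu^2\le n+2$. It remains to bound $\chi_\gamma(0)$.

Let $M(n)=\sum_\nu a(n-\nu^2)$ and $\psi(q)=\varphi_2^2/\varphi_1=\sum_{k\ge0}q^{k(k+1)/2}$. Then
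\begin{align*}
\sum_nM(n)q^{2n+2}&=\Theta(q^4,0)\,\varphi_2^{-8}\varphi_4^{-8},\\
\sum_nf(n)q^{n+1}&=\psi(q)^8\,\varphi_2^{-8}\varphi_4^{-8}\cdot\psi(q^2)^6\varphi_2^{-2}\varphi_8^{-4}.
\end{align*}
By the formula for sums of eight triangular numbers, the coefficient of $q^k$ in $\psi^8$ is at least $(k+1)^3$. Since $240\sigma_3(k)\le5(4k+1)^3$, we obtain $M(n)\le5f(2n+1)$.

The first term of \eqref{eq:chi} is $M(n)$. If the second is present, then $n\ge4$. The vectors with $\nu^2\le n$ contribute at most $M(n)$ to it, as $a$ is nondecreasing. Those with $\nu^2=n+2$ contribute $240\sigma_3(n/2+1)\le a(0)\cdot240\sigma_3(n/2)\le M(n)$. So $\chi_\gamma(0)\le3M(n)$.
\end{proof}

\begin{corollary}\label{cor:C}
The functions $C$ and $t$ have the following properties.
\begin{enumerate}
\item $C(j\alpha)=c(j\alpha)=1/j$ for every positive real root $\alpha$.
\item $k\,c(k\delta)=8\sigma(k)$ and $k\,C(k\delta)=8\sigma(k)-16\sigma^*(k/4)+496\sigma(k/8)$.
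\item If $\beta\in\cS$ is timelike and $N=N(\beta)$, then $f(N)\le C(\beta)\le1.04f(N)$ and $t(\beta)\ge0.82\,s(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $\chi_\alpha=1$ and $\chi_{k\alpha}=0$ for $k\ge2$. For (2), note that $\chi_{k\delta}=8$ for odd $k$, while for even $k$ the function $\chi_{k\delta}-8$ is the adjoint character of $E_8$. At $jz_0$ this character equals $0$, $-8$ or $248$ in the three cases of Lemma \ref{lem:values}. Now use \eqref{eq:C}.

For (3), let $j\ge2$ divide $\beta$ and put $n=N/j^2\ge1$. Lemma \ref{lem:values} gives $C(\beta)\ge f(N)$. Together with Lemma \ref{lem:f}(1) it also gives
$$
\frac{C(\beta)}{f(N)}\le1+\sum_{j\ge2}\frac1j\Big(\frac6{j^2+5}\Big)^7+\sum_{4\mid j}\frac{15}j\Big(\frac8{j^2+5}\Big)^7<1+0.031+0.005 .
$$
Next, $t(\beta)=-2\sum_{j\mid\beta}j\,(\cD\chi_{\beta/j})(jz_0)$. The term $j=1$ is $s(N)$. Only the terms with $4\mid j$ can be negative, and these require $N\ge16$. Since $j(n+2)\le3N/j$ and $(2n+6)/(N+2)\le8/(j^2+2)$, their sum is at least
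$$
-675\,Nf(N-3)\sum_{4\mid j}\frac1j\Big(\frac8{j^2+2}\Big)^7\ge-0.58\,Nf(N-3)\ge-0.18\,s(N).
$$
The last step is Lemma \ref{lem:f}(4).
\end{proof}

\section{The lower bound}\label{sec:proof}

Subtracting Proposition \ref{prop:identity} from \eqref{eq:peterson} gives
\begin{equation}\label{eq:difference}
\lambda(\beta)\big(c(\beta)-C(\beta)\big)=t(\beta)+\sum_{\gamma+\gamma'=\beta}(\gamma\cdot\gamma')\big(c(\gamma)c(\gamma')-C(\gamma)C(\gamma')\big).
\end{equation}
This would prove $c\ge C$ by induction, except that the inequality fails at the isotropic roots $8k\delta$. The next lemma shows that $t(\beta)$ makes up for the failure.

\begin{lemma}\label{lem:isotropic}
Let $\beta$ be reduced, put $N=N(\beta)$, and suppose that $c\ge C$ on all positive timelike roots of smaller height. Then the terms of \eqref{eq:difference} in which $\gamma$ or $\gamma'$ is isotropic have sum at least $-0.62\,s(N)$.
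\end{lemma}

\begin{proof}
For a given $\delta$ we write $\ell=\beta\cdot\delta$. If $\gamma=k\delta$, then $\gamma\cdot\gamma'=k\ell$ and $N(\gamma')=N-k\ell$.

\emph{Terms in which the other vector is timelike.} Here
$$
c(\gamma)c(\gamma')-C(\gamma)C(\gamma')\ge\big(c(\gamma)-C(\gamma)\big)C(\gamma').
$$
Counting both orders of the pair and using Corollary \ref{cor:C}, we see that the multiples of $\delta$ contribute at least
\begin{equation}\label{eq:cusp}
32\,\ell\sum_{4k\ell<N}\sigma^*(k)f(N-4k\ell)\;-\;1032\,\ell\sum_{8k\ell<N}\sigma(k)f(N-8k\ell).
\end{equation}
Suppose that $\ell\ge\sqrt N$. Then $f(n)\ge4f(n-\ell)$ for all $n<N$ by Lemma \ref{lem:f}(2), and so $f(N-4k\ell)\ge256f(N-8k\ell)$. Since $\sigma\le2\sigma^*$, the expression \eqref{eq:cusp} is nonnegative.

By Lemma \ref{lem:reduced}(3) this leaves at most one $\delta$. For it we apply Lemma \ref{lem:f}(3) with $u_{2k\ell}=\ell\sigma(k)$, all other $u_i$ equal to zero, and $\kappa=1/4$. This shows that \eqref{eq:cusp} is at least $-\frac{1032}{1920}s(N)\ge-0.54\,s(N)$.

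\emph{Terms in which the other vector is not timelike.} Put $X(k\delta)=496\sigma(k/8)/k$, and let $X$ vanish on multiples of real roots. On both kinds of vectors $c\ge C-X\ge0$, and therefore
$$
c(\gamma)c(\gamma')-C(\gamma)C(\gamma')\ge-X(\gamma)C(\gamma')-C(\gamma)X(\gamma').
$$
So these terms have sum at least $-Y$, where
$$
Y=992\sum_{\delta,\,k}\ell\,\sigma(k)\,C(\beta-8k\delta)
$$
and the sum is restricted to the pairs for which $\gamma'=\beta-8k\delta$ lies in $\cS$ and is not timelike.

For such a pair, $\beta\cdot\gamma'\ge0$ gives $k\ell\le N/4$. Moreover $C(\gamma')\le16\ell$. This is clear if $\gamma'$ is a multiple of a real root. If $\gamma'=k'\delta'$, then $k'$ divides $\gamma'\cdot\delta=\ell$, and Corollary \ref{cor:C}(2) with $\sigma(x)\le x^2$ gives $C(\gamma')\le16k'$. Each $\delta$ thus contributes at most $992\cdot16\ell^2(N/4\ell)^2=992N^2$ to $Y$.

We claim that $Y\le0.08\,s(N)$, and we use $s(N)\ge960f(N-4)$.
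\begin{itemize}
\item[(i)] Let $N\le6$. Then $k=\ell=1$, so $\gamma'$ is primitive with $N(\gamma')\le-2$. This is impossible, and $Y=0$.
\item[(ii)] Let $7\le N\le15$. Then $N/4<\sqrt N$, so at most one $\delta$ occurs. By Lemma \ref{lem:f}(1) the quotient $N^2/f(N-4)$ is decreasing. Hence
$$
\frac Y{s(N)}\le\frac{992\cdot49}{960\cdot722}<0.08 .
$$
\item[(iii)] Let $N\ge16$. By Lemma \ref{lem:reduced}(3), at most $(1+\sqrt N/4)^9\le(N/4)^{9/2}$ vectors $\delta$ occur. By Lemma \ref{lem:f}(1) the quotient $N^{13/2}/f(N-4)$ is decreasing in this range. As $f(12)=4930048$, we get
$$
\frac Y{s(N)}\le\frac{992\cdot2^{17}}{960\,f(12)}<0.03 .
$$
\end{itemize}
The lemma follows by adding the two estimates.
\end{proof}

\begin{theorem}\label{thm:main}
Every root $\beta$ of $E_{10}$ satisfies $\mult(\beta)\ge f(-\latt{\beta,\beta}/2)$.
\end{theorem}

\begin{proof}
Equality holds for real and isotropic roots. For positive timelike $\beta$ we prove, by induction on the height, that
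$$
c(\beta)\ge C(\beta)\quad\text{and}\quad\mult(\beta)\ge f(N),\qquad N=N(\beta).
$$
All four quantities are invariant under the Weyl group, so we may assume that $\beta$ is reduced. Let $P$ be the sum of the terms in \eqref{eq:difference} in which neither $\gamma$ nor $\gamma'$ is isotropic. Each of these terms is nonnegative, by Lemma \ref{lem:reduced}(1), Corollary \ref{cor:C} and the induction hypothesis. Corollary \ref{cor:C}(3) and Lemma \ref{lem:isotropic} give
\begin{equation}\label{eq:gain}
\lambda(\beta)\big(c(\beta)-C(\beta)\big)\ge\tfrac15s(N)+P .
\end{equation}
This proves the first inequality. If $\beta$ is primitive, then $\mult(\beta)=c(\beta)$ and the second follows.

Suppose that $\beta$ is not primitive. If $N=4$, then $\beta=(2,2,0)$, which has multiplicity $2472>f(4)$ by \cite{KMW}; see also \S\ref{sec:four}. Otherwise $N\ge8$. For each $j\ge2$ dividing $\beta$, consider the pair $\gamma=\beta/j$, $\gamma'=\beta-\gamma$. It satisfies $\gamma\cdot\gamma'\ge N/j$ and $C(\gamma')\ge f(2)=192$. By Lemma \ref{lem:reduced}(2) we have $192N\ge\lambda(\beta)$, so this pair contributes at least $\lambda(\beta)(c(\gamma)-C(\gamma))/j$ to $P$. With all sums taken over these $j$, it follows from \eqref{eq:gain} that
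$$
\mult(\beta)\ge c(\beta)-\sum_j\frac{c(\beta/j)}j\ge C(\beta)+\frac{s(N)}{5\lambda(\beta)}-\sum_j\frac{C(\beta/j)}j .
$$
By Lemma \ref{lem:reduced}(2) and Corollary \ref{cor:C}(3), it is now enough to show that
\begin{equation}\label{eq:last}
323\,(N+1)\sum_j\frac1jf(N/j^2)\le s(N).
\end{equation}
For $N=8,9,12$ the left side is at most $323\cdot13\cdot361<960f(4)\le s(N)$. In the remaining cases $N\ge16$, and then $(N/j^2+5)/(N+2)\le\min(1/2,6/j^2)$. Lemma \ref{lem:f}(1) bounds the sum in \eqref{eq:last} by
$$
\Big(2^{-7}\big(\tfrac12+\tfrac13\big)+\sum_{j\ge4}\frac1j\Big(\frac6{j^2}\Big)^7\Big)f(N-3)<0.007f(N-3).
$$
Since $2.27(N+1)\le\frac{15}4(N-2)$, the inequality \eqref{eq:last} follows from Lemma \ref{lem:f}(4).
\end{proof}

\begin{corollary}
Every root $\beta$ of $E_{10}$ of norm $-2n$ satisfies $p_7(n+1)\le\mult(\beta)\le p_9(n+1)$. As $n\to\infty$ we have, uniformly in $\beta$,
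$$
\pi\sqrt{5n}-O(\log n)\le\log\mult(\beta)\le\pi\sqrt{6n}+O(1).
$$
\end{corollary}

\begin{proof}
The upper bounds are those of \cite{Bor86}. The quotient of $\sum f(n)q^{n+1}$ by $\varphi_1^{-7}$ is $\varphi_8^{-4}$ times $\varphi_4^4/\varphi_1=\psi(q)\psi(q^2)^2$, so $f(n)\ge p_7(n+1)$. The exponents $\varepsilon_d$ are periodic with mean $15/2$, so Meinardus' theorem \cite[Chapter 6]{A} gives $\log f(n)=\pi\sqrt{5n}+O(\log n)$.
\end{proof}

\section{Examples}

The table compares our bound with the multiplicities at levels one and two found in \cite{KMW}.
$$
\begin{array}{l|rrrrrr}
n&1&2&3&4&5&6\\\hline
f(n)&44&192&722&2432&7528&21760\\
\text{level one}&44&192&726&2464&7704&22528\\
\text{level two}&44&192&727&2472&7747&22712
\end{array}
$$
For small norms almost all terms of \eqref{eq:difference} vanish, and the multiplicities can be read off from it. This gives an independent check of the constants in \S\ref{sec:construction}. For $N(\beta)=1,2$ the right side of \eqref{eq:difference} is zero, so the bound is attained. Below we take $\delta=(0,1,0)$.

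\subsection{Roots of norm $-6$}
The reduced roots are $(1,3,0)$ and $(2,2,\theta)$. Both have $C=722$ and $t=960$.
\begin{enumerate}
\item For $\beta=(1,3,0)$ we have $\lambda=248$. The only decomposition that contributes is $\beta=4\delta+(1,-1,0)$, and it contributes $32$. So the multiplicity is $722+992/248=726$.
\item For $\beta=(2,2,\theta)$ we have $\lambda=192$, and no decomposition contributes. So the multiplicity is $722+960/192=727$. This is the counterexample of \cite{KMW} to Frenkel's conjecture.
\end{enumerate}

\subsection{The imprimitive root of norm $-8$}\label{sec:four}
Let $\beta=(2,2,0)$. Then $\lambda=252$, $C=2432+36/2$ and $t=7680+960$. There are $121$ positive real roots $\alpha$ orthogonal to $\beta$. For $120$ of them $\beta-\alpha$ is conjugate to $(2,2,\theta)$, and for the last one it equals $(1,3,0)$. The only other contribution comes from $\beta=4\delta+2(1,-1,0)$. Therefore
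$$
252\big(c(\beta)-2450\big)=8640+4(120\cdot5+4)+32=252\cdot44,
$$
and $\mult(\beta)=2494-44/2=2472$.

\end{document}
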